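\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Dual centroid bodies and isoperimetry: a direct approach by
symmetrization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the inequalities of Adamczak, Paouris,
Pivovarov and Simanjuntak for dual $L_p$ centroid bodies and their
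empirical versions. One argument covers their whole range of $p$. Once
volume is written as an integral over an affine hyperplane,
monotonicity under Steiner symmetrization follows from the
one-dimensional Rogers--Brascamp--Lieb--Luttinger inequality.
\end{abstract}

\section{Introduction}

This note concerns a family of isoperimetric inequalities that joins
Brunn--Minkowski theory to its dual theory. At one end of the family is
Busemann's intersection inequality \cite{Bus}: if $K$ is a star body in
$\R^n$ and $K^*$ is the centered Euclidean ball of the same volume, then
\begin{equation}\label{eq:Bus}
 \int_{S^{n-1}}\abs{K\cap u^\perp}^n\,du\le
 \int_{S^{n-1}}\abs{K^*\cap u^\perp}^n\,du.
\end{equation}
At the other end is a theorem of Lutwak and Zhang \cite{LZ}. It says
that for $p\ge1$,
\begin{equation}\label{eq:LZ}
 \abs{Z_p^\diamondsuit(K)}\le\abs{Z_p^\diamondsuit(K^*)},
 \qquad\text{where}\qquad
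 \rho^{-p}(Z_p^\diamondsuit(K),u)=\frac1{\abs K}\int_K\abs{\ip xu}^p\,dx
\end{equation}
and $\rho$ denotes the radial function. Gardner and Giannopoulos
\cite{GG} considered the same sets for $-1<p<1$. In this range they need
not be convex. As $p\downarrow-1$, their rescaled radial functions tend
to $\abs{K\cap u^\perp}$.

Adamczak, Paouris, Pivovarov and Simanjuntak \cite{APPS} extended
\eqref{eq:LZ} to $0\le p<1$, and to those $p\in(-1,0)$ for which
$n/\abs p$ is an integer. They worked with probability densities and
obtained stronger empirical inequalities, in the spirit of \cite{PP}.
Their proof is a reduction to a theorem of Cordero-Erausquin, Fradelizi,
Paouris and Pivovarov \cite{CEFPP} on polars of random convex sets. That
theorem rests on shadow systems, the Borell--Brascamp--Lieb inequalities
and rearrangement. For $0<p<1$, the reduction uses positive stable laws
and a volume formula of Nayar and Tkocz \cite{NT}. For $p=0$ and for
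$p<0$, it recovers the volume as a limit of Gaussian integrals. The
passage to limits calls for uniform integrability estimates and
truncation of the densities.

Two later papers revisit the endpoint \eqref{eq:Bus}. Milman, Shabelman
and Yehudayoff \cite{MSY} found a formula for the volume of an
intersection body that yields monotonicity under Steiner symmetrization.
Paouris, Pivovarov and Simanjuntak \cite{PPS} derived \eqref{eq:Bus} by
counting random points in Gaussian slabs, again using \cite{CEFPP}. We
know of no second proof of the full result of \cite{APPS}, whose range of
$p$ is recorded in \cite{LMZ} as the best available.

Our proof uses two classical facts about rearrangements: the inequality
of Rogers \cite{Rog} and Brascamp, Lieb and Luttinger \cite{BLL} on the
line, and the convergence of Steiner symmetrizations. Both already
underlie \cite{CEFPP}, and the other tools listed above are not needed.
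There are two points. First, we compute volume by integrating over an
affine hyperplane, and we treat the variable of that integral as one more
variable in the rearrangement inequality. No convexity property of the
volume then has to be proved. Second, we keep a regularizing parameter
$\alpha>0$ until the last step. All radial functions are then bounded by
$1/\alpha$, so there are no integrability estimates to make.

Several of the devices are borrowed. Integration over a hyperplane
appears in the work of Campi and Gronchi \cite{CG} on polars of shadow
systems. The use of the rearrangement inequality on symmetric convex sets
follows Christ \cite{Chr} and \cite{PP}. The layer-cake and multinomial
expansions are used for $p\le0$ in \cite{APPS}, and the passage from
empirical to non-random bodies is also the one taken there. The parameter
$\alpha$ occurs in \cite{APPS} in a variant of the intersection body, and
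a similar term occurs in \cite{CEFPP}.

\section{Main results}

Let $\cP_n$ be the set of bounded probability densities on $\R^n$, and
let $f^*$ denote the symmetric decreasing rearrangement of $f$. We begin
with the basic case. Given $f\in\cP_n$ and independent random vectors
$X_1,\ldots,X_N$ with density $f$, put
\[
 \rho^{-p}(Z_p^\diamondsuit(f),u)=\E\abs{\ip{X_1}u}^p,\qquad
 \rho^{-p}(\cZ_{p,N}^\diamondsuit(f),u)
 =\frac1N\sum_{i=1}^N\abs{\ip{X_i}u}^p.
\]

\begin{thm}[{\cite[Theorem 2.1]{APPS}}]\label{thm:basic}
For $f\in\cP_n$ and $0<p<1$,
\[
 \abs{Z_p^\diamondsuit(f)}\le\abs{Z_p^\diamondsuit(f^*)}
 \qquad\text{and}\qquad
 \E\abs{\cZ_{p,N}^\diamondsuit(f)}\le\E\abs{\cZ_{p,N}^\diamondsuit(f^*)}.
\]
\end{thm}

The general statement involves power means. For $a\in[0,\infty)^N$, a
random variable $\xi\ge0$ and a real number $p\ne0$, write
\[
 M_p(a)=\Big(\frac1N\sum_{i=1}^Na_i^p\Big)^{1/p},\qquad
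 \norm\xi_{L_p}=(\E\xi^p)^{1/p},
\]
with the conventions $1/0=\infty$ and $1/\infty=0$. For $p=0$, write
$M_0(a)=(a_1\cdots a_N)^{1/N}$ and $\norm\xi_{L_0}=\exp\E\log\xi$.

Let $\cC=(C_1,\ldots,C_N)$, where $C_i$ is an origin-symmetric convex
body in $\R^{m_i}$ with support function $h(C_i,\cdot)$. Let
$\cF=(f_{ij})$, $i\le N$, $j\le m_i$, be a family in $\cP_n$, and set
$\cF^\#=(f_{ij}^*)$. Take independent random vectors $X_{ij}$ with
densities $f_{ij}$. For $\alpha\ge0$ and $u\in\R^n\setminus\{0\}$, put
\begin{equation}\label{eq:xi}
 \xi_i^\alpha(u)=\Big(h^2\big(C_i,(\ip{X_{ij}}u)_{j=1}^{m_i}\big)
 +\alpha^2\norm u_2^2\Big)^{1/2}.
\end{equation}
We define a random star-shaped set by
\[
 \rho(\cZ^\alpha_{p,\cC}(\cF),u)
 =M_p\big(\xi_1^\alpha(u),\ldots,\xi_N^\alpha(u)\big)^{-1}.
\]
Its non-random counterpart is obtained by taking $C_1=C$ and $f_{1j}=f$
for all $j$, and setting
\[
 \rho(Z^\alpha_{p,C}(f),u)=\norm{\xi_1^\alpha(u)}_{L_p}^{-1}.
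\]

\begin{thm}\label{thm:main}
Let $\alpha\ge0$, and assume that
\begin{equation}\label{eq:range}
 p\ge0,\qquad\text{or}\qquad p<0\ \text{ and }\ n/\abs p\in\mathbb N.
\end{equation}
Then, for all $N\ge1$ and all $\cC$ and $\cF$ as above,
\begin{equation}\label{eq:emp}
 \E\abs{\cZ^\alpha_{p,\cC}(\cF)}\le\E\abs{\cZ^\alpha_{p,\cC}(\cF^\#)}.
\end{equation}
Moreover, for every $f\in\cP_n$ and every origin-symmetric convex body
$C$,
\begin{equation}\label{eq:det}
 \abs{Z^\alpha_{p,C}(f)}\le\abs{Z^\alpha_{p,C}(f^*)}.
\end{equation}
\end{thm}

For $\alpha=0$, these sets are the bodies
$\cZ^\diamondsuit_{p,\cC}(\cF)$ and $Z^\diamondsuit_{p,C}(f)$ of
\cite{APPS}. Thus Theorem \ref{thm:main} contains Theorems 2.2 and 2.3
of that paper. The case $\alpha>0$, $p<0$, $C=C_i=[-1,1]$ gives its
Corollary 2.4. We allow infinite values, and we do not need the
assumptions $N>n$, $p\ge-1$ or $m_i\ge n+1$ made there (see Remark
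\ref{rem:finite}). We do not remove the integrality condition in
\eqref{eq:range} (see Remark \ref{rem:integer}).

The two remaining results of \cite{APPS}, Corollary 2.5 and Theorem 2.6,
follow quickly. The first is a functional form of \eqref{eq:Bus}. Let
$I(f)$ be the set with radial function $\int_{u^\perp}f$ at
$u\in S^{n-1}$.

\begin{cor}\label{cor:Bus}
If $f\in\cP_n$ is continuous and has compact support, then
$\abs{I(f)}\le\abs{I(f^*)}$.
\end{cor}

\begin{cor}\label{cor:ball}
If $C$ and the $C_i$ are unconditional, then \eqref{eq:emp} and
\eqref{eq:det} remain true when each $f_{ij}^*$, and $f^*$, is replaced
by the uniform density on a centered ball having the same supremum norm.
\end{cor}

We state the rearrangement tools in \S\ref{sec:prelim}, record two
elementary formulas in \S\ref{sec:volume}, and prove the results above in
\S\ref{sec:proofs}.

\section{Preliminaries}\label{sec:prelim}

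\subsection{Notation and definitions}

We write $\abs\cdot$ for volume, $\omega_n$ for the volume of the
Euclidean unit ball, and $du$ for the uniform probability measure on
$S^{n-1}$. The radial function
$\rho(K,u)=\sup\{s\ge0:su\in K\}$ of a star-shaped set takes values in
$[0,\infty]$, and $\abs K=\omega_n\int_{S^{n-1}}\rho^n(K,u)\,du$.

For an integrable $f\ge0$, the function $f^*$ is radial, non-increasing
in $\norm x_2$ and equimeasurable with $f$; see \cite[Chapter 3]{LL}. The
Steiner symmetral $S_\theta f$ in the direction $\theta\in S^{n-1}$ is
obtained by rearranging along lines. That is, for almost every
$y\in\theta^\perp$, the function $t\mapsto S_\theta f(y+t\theta)$ is the
symmetric decreasing rearrangement of $t\mapsto f(y+t\theta)$. The class
$\cP_n$ is preserved, and we write $S_\theta\cF=(S_\theta f_{ij})$.

The definition of $Z^0_{0,C}(f)$ makes sense because
\begin{equation}\label{eq:log}
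 \E\log^-\xi_1^0(u)<\infty\quad\text{for almost every }u\in S^{n-1}.
\end{equation}
Indeed, $\xi_1^0(u)\ge c\abs{\ip{X_{11}}u}$ for some $c>0$. The average
of $\E\log^-\abs{\ip{X_{11}}u}$ over the sphere is at most
$\E\log^-\norm{X_{11}}_2+\int_{S^{n-1}}\log^-\abs{u_1}\,du$, which is
finite since $f$ is bounded.

\subsection{Rearrangement tools}

These are the two classical results that we use.

\begin{thm}[Rogers \cite{Rog}; Brascamp--Lieb--Luttinger \cite{BLL}]
\label{thm:BLL}
If $g_1,\ldots,g_k\ge0$ are integrable functions on $\R$ and
$\ell_1,\ldots,\ell_k$ are non-zero linear functionals on $\R^r$, then
\[
 \int_{\R^r}\prod_{j=1}^kg_j(\ell_j(z))\,dz\le
 \int_{\R^r}\prod_{j=1}^kg_j^*(\ell_j(z))\,dz.
\]
\end{thm}

\begin{thm}\label{thm:Steiner}
Given finitely many non-negative functions in $L_1(\R^n)$, there are
directions $\theta_1,\theta_2,\ldots$ such that
$S_{\theta_k}\cdots S_{\theta_1}f\to f^*$ in $L_1$ for each of the given
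functions $f$.
\end{thm}

In fact, independent uniformly distributed directions work almost surely
for any one function \cite{Vol}, and hence for finitely many at once.

We apply Theorem \ref{thm:BLL} in the following weighted form.

\begin{lemma}\label{lem:weight}
Let $\phi_1,\ldots,\phi_N:\R^{n-1}\times\R^d\to(0,\infty)$ be even convex
functions. Let $\psi_1,\ldots,\psi_N:(0,\infty)\to[0,\infty)$ be
continuous and non-increasing, and put
$W=\prod_{i=1}^N\psi_i\circ\phi_i$. Then, for integrable
$g_1,\ldots,g_d\ge0$ on $\R$,
\[
 \iint W(v,t)\prod_{j=1}^dg_j(t_j)\,dv\,dt\le
 \iint W(v,t)\prod_{j=1}^dg_j^*(t_j)\,dv\,dt.
\]
\end{lemma}

\begin{proof}
We have $W=\int_{(0,\infty)^N}\chi_{D(\tau)}\,d\tau$, where
$D(\tau)=\bigcap_i\{\psi_i\circ\phi_i\ge\tau_i\}$ is closed, convex and
origin-symmetric. So we may assume that $W=\chi_D$ for one such non-empty
set $D$. By monotone convergence, we may also assume that $D$ is compact.

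Then $D$ is the intersection of a decreasing sequence of bounded sets
$D_k$, each a finite intersection of slabs $\{\abs\ell\le1\}$. The
indicator of such a slab is $\chi_{[-1,1]}\circ\ell$, and
$\chi_{[-1,1]}$ is its own rearrangement almost everywhere. Hence the
inequality for $W=\chi_{D_k}$ is a case of Theorem \ref{thm:BLL}. Let
$k\to\infty$ and use dominated convergence.
\end{proof}

\section{Volume formulas}\label{sec:volume}

The first formula replaces the sphere by an affine hyperplane. (When
$n=1$, the point $\theta^\perp$ carries unit mass.)

\begin{lemma}\label{lem:chart}
If $K$ is a measurable, origin-symmetric, star-shaped set and
$\theta\in S^{n-1}$, then
\[
 \abs K=\frac2n\int_{\theta^\perp}\rho^n(K,v+\theta)\,dv.
\]
\end{lemma}

\begin{proof}
The map $(v,s)\mapsto s(v+\theta)$ takes $\theta^\perp\times(0,\infty)$
bijectively onto the half-space $\{\ip\cdot\theta>0\}$, with Jacobian
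$s^{n-1}$. Therefore
$\frac12\abs K=\int_{\theta^\perp}\int_0^{\rho(K,v+\theta)}s^{n-1}\,ds\,dv$.
\end{proof}

The second formula is the only place where \eqref{eq:range} is used.

\begin{lemma}\label{lem:means}
Assume \eqref{eq:range}. On $(0,\infty)^N$, the function $M_p(a)^{-n}$ is
a sum or integral, with positive weights, of products
$\psi_1(a_1)\cdots\psi_N(a_N)$ of non-negative, continuous,
non-increasing functions.
\end{lemma}

\begin{proof}
The Gamma integral, the definition of $M_0$ and the multinomial theorem
give, respectively,
\[
 M_p(a)^{-n}=
 \begin{cases}
 \displaystyle\frac1{\Gamma(n/p)}\int_0^\infty s^{n/p-1}
   \prod_{i=1}^Ne^{-sa_i^p/N}\,ds, & p>0,\\[3ex]
 \displaystyle\prod_{i=1}^Na_i^{-n/N}, & p=0,\\[3ex]
 \displaystyle N^{-k}\sum_{k_1+\cdots+k_N=k}\frac{k!}{k_1!\cdots k_N!}
   \prod_{i=1}^Na_i^{-k_i\abs p}, & p=-n/k,\ k\in\mathbb N.
 \end{cases}
\]
Each right-hand side has the required form.
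\end{proof}

\begin{remark}\label{rem:integer}
The lemma fails for the other values of $p<0$. Its conclusion implies
$(-1)^N\partial_1\cdots\partial_NM_p^{-n}\ge0$. This derivative has the
sign of $\prod_{j=0}^{N-1}(n+jp)$, which is negative when
$n/\abs p\notin\mathbb N$ and $N=\lceil n/\abs p\rceil+1$.
\end{remark}

\section{Main proofs}\label{sec:proofs}

We first treat a single symmetrization.

\begin{prop}\label{prop:step}
Assume \eqref{eq:range} and let $\alpha>0$. For every $\theta\in S^{n-1}$,
\[
 \E\abs{\cZ^\alpha_{p,\cC}(\cF)}\le
 \E\abs{\cZ^\alpha_{p,\cC}(S_\theta\cF)}.
\]
\end{prop}

\begin{proof}
Put $d=m_1+\cdots+m_N$. Write the values of the random vectors as
$X_{ij}=y_{ij}+t_{ij}\theta$, with $y=(y_{ij})\in(\theta^\perp)^d$ and
$t=(t_{ij})\in\R^d$. For $v\in\theta^\perp$, formula \eqref{eq:xi} shows
that $\xi_i^\alpha(v+\theta)$ equals
\[
 \phi_{i,y}(v,t)=\Big(h^2\big(C_i,(\ip{y_{ij}}v+t_{ij})_{j=1}^{m_i}\big)
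 +\alpha^2\norm v_2^2+\alpha^2\Big)^{1/2}.
\]
For fixed $y$, this is the $\ell_2$-sum of two seminorms in $(v,t)$ and a
positive constant. It is therefore a positive, even, convex function of
the pair $(v,t)$. By Lemma \ref{lem:chart} and Tonelli's theorem,
\[
 \E\abs{\cZ^\alpha_{p,\cC}(\cF)}=\frac2n\int_{(\theta^\perp)^d}
 \bigg[\iint_{\theta^\perp\times\R^d}
 M_p\big((\phi_{i,y}(v,t))_{i=1}^N\big)^{-n}
 \prod_{i,j}f_{ij}(y_{ij}+t_{ij}\theta)\,dv\,dt\bigg]dy.
\]
Fix $y$ such that the functions $g_{ij}(s)=f_{ij}(y_{ij}+s\theta)$ are
integrable; almost every $y$ qualifies. Expand $M_p^{-n}$ by Lemma
\ref{lem:means} and apply Lemma \ref{lem:weight} to each product. We find
that the bracket does not decrease when every $g_{ij}(s)$ is replaced by
$g_{ij}^*(s)=S_\theta f_{ij}(y_{ij}+s\theta)$. Integrating in $y$
finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose first that $\alpha>0$. On the sphere we have
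$\xi_i^\alpha\ge\alpha$, so all our radial functions are at most
$1/\alpha$ there. Hence $\E\abs{\cZ^\alpha_{p,\cC}(\cF)}$ is the integral
of a fixed bounded function against the product density
$\prod_{i,j}f_{ij}(x_{ij})$. In particular, it is continuous under $L_1$
convergence of the $f_{ij}$. Applying Proposition \ref{prop:step}
repeatedly, along the directions given by Theorem \ref{thm:Steiner}, we
obtain \eqref{eq:emp}.

Next, take $C_i=C$ and $f_{ij}=f$ for all $i$ and $j$, and fix
$u\in S^{n-1}$. The variables $\xi_i^\alpha(u)^p$, or
$\log\xi_i^\alpha(u)$ if $p=0$, are independent, identically distributed
and bounded below. The strong law of large numbers applies to them, even
if their mean is $+\infty$. It gives
\[
 \rho(\cZ^\alpha_{p,\cC}(\cF),u)\to\rho(Z^\alpha_{p,C}(f),u)
 \quad\text{almost surely as }N\to\infty.
\]
By bounded convergence,
$\E\abs{\cZ^\alpha_{p,\cC}(\cF)}\to\abs{Z^\alpha_{p,C}(f)}$. The same
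holds for $f^*$, so \eqref{eq:det} follows from \eqref{eq:emp}.

Finally, let $\alpha\downarrow0$, so that
$\xi_i^\alpha\downarrow\xi_i^0$. Since $M_p$ is continuous and
non-decreasing on $[0,\infty)^N$, the radial function of
$\cZ^\alpha_{p,\cC}(\cF)$ increases to that of $\cZ^0_{p,\cC}(\cF)$.
Likewise,
$\norm{\xi_1^\alpha(u)}_{L_p}\downarrow\norm{\xi_1^0(u)}_{L_p}$ for
almost every $u\in S^{n-1}$. This is monotone convergence, unless $p\ge0$
and $\norm{\xi_1^\alpha(u)}_{L_p}=\infty$ for every $\alpha>0$. In that
case $\norm{\xi_1^0(u)}_{L_p}=\infty$ too, because
$\xi_1^\alpha(u)\le\xi_1^0(u)+\alpha$ (for $p=0$, recall \eqref{eq:log}).
Monotone convergence on both sides of \eqref{eq:emp} and \eqref{eq:det}
now gives the case $\alpha=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:basic}]
This is the case $\alpha=0$, $C=C_i=[-1,1]$, $f_{i1}=f$ of Theorem
\ref{thm:main}.
\end{proof}

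\begin{proof}[Proof of Corollary \ref{cor:Bus}]
We pass to the limit as in \cite[Proposition 4.2]{APPS}. The marginals
$f_u(t)=\int_{u^\perp}f(y+tu)\,dy$, $u\in S^{n-1}$, are continuous,
uniformly bounded and supported in a common bounded interval. Also
\[
 \rho(Z^\alpha_{-1,[-1,1]}(f),u)=\int_\R(t^2+\alpha^2)^{-1/2}f_u(t)\,dt.
\]
For each $\delta>0$, we have
$\int_{-\delta}^\delta(t^2+\alpha^2)^{-1/2}dt\sim2\log(1/\alpha)$ as
$\alpha\downarrow0$. So this radial function, divided by
$2\log(1/\alpha)$, converges boundedly to $f_u(0)=\rho(I(f),u)$. The same
applies to $f^*$, which is also continuous with compact support. Divide
\eqref{eq:det} by $(2\log(1/\alpha))^n$ and let $\alpha\downarrow0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ball}]
Let $X$ have density $f^*$, and let $Y$ be uniform on the centered ball of
volume $1/\norm f_\infty$. For all $s\ge0$,
\[
 \mathbb P(\norm X_2\le s)\le\min(1,\norm f_\infty\omega_ns^n)
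 =\mathbb P(\norm Y_2\le s).
\]
Both laws are rotation invariant, so we can couple them with
$Y=\lambda X$ for a random $\lambda\in[0,1]$. Do this independently for
every pair $(i,j)$. The support function of an unconditional body is
non-decreasing in the modulus of each coordinate. Thus passing from the
$X_{ij}$ to the $Y_{ij}$ does not increase any $\xi_i^\alpha(u)$, and so
does not decrease the right-hand side of \eqref{eq:emp} or
\eqref{eq:det}.
\end{proof}

\begin{remark}\label{rem:finite}
The extra assumptions in \cite{APPS} ensure that the right-hand sides are
finite when $\alpha=0$. If $X$ has a bounded radial density, then
$\E\abs{\ip Xu}^{-s}$ is finite and constant on the sphere for $0<s<1$.
Since $\xi_i^0(u)\ge c\max_j\abs{\ip{X_{ij}}u}$, this settles
\eqref{eq:det} for $p>-1$. For \eqref{eq:emp}, use
$M_p(a)^{-n}\le\prod_ia_i^{-n/N}$ when $p\ge0$ and $N>n$. When
$-1\le p<0$ and every $m_i\ge n+1$, use $M_p(a)^{-n}\le\sum_ia_i^{-n}$
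together with
$\xi_i^0(u)^{-n}\le c^{-n}\prod_j\abs{\ip{X_{ij}}u}^{-n/m_i}$.
\end{remark}

\end{document}
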